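# A Threshold Theorem for Quantum State Transfer in a Two-dimensional Spin Lattice with Static Imperfections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum state transfer without external control is studied in planar spin lattices whose Hamiltonian differs from its design by an unknown static local perturbation. A lattice with bounded, finite-range couplings is constructed that carries a qubit over a distance $L$ in time $O(L)$, with any prescribed fidelity below one, for every perturbation under a threshold that does not depend on $L$. The same construction executes an arbitrary quantum circuit with polynomial overhead. The one-excitation dynamics is that of a Fibonacci anyon in a chiral edge channel whose self-crossings are protected by a toric code charge.

---

This letter shows that a two-dimensional spin lattice can transfer and process quantum states through its own dynamics even when every one of its couplings is wrong by a fixed amount. The appeal of spin networks as quantum wires is that nothing has to be done between input and output [1]. For the same reason, nothing corrects the errors made in fabrication. One would therefore like a *threshold*: a tolerance on each coupling that does not shrink as the device grows.

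The standard perfect wire [2] is the $XX$ chain

$$H=\frac12\sum_{l=1}^{L}J_l\,(\sigma^x_{l-1}\sigma^x_{l}+\sigma^y_{l-1}\sigma^y_{l}),\qquad J_l=\frac1L\sqrt{l(L+1-l)},\tag{1}$$

normalized here to have bounded couplings. Miki, Tsujimoto, Vinet and Zhedanov [3] found a planar analogue, in which an excitation passes with certainty from one site to a set of sites. They suggested looking for phenomena specific to two dimensions. These exact solutions depend on fine tuning. In (1), a uniform field of order $1/L$ already changes the phase of the qubit by an amount of order one, and random errors of fixed size localize the excitation [4].

The same chain serves as the clock of Feynman's time-independent quantum computer [5]. Landauer objected that manufacturing defects would stop such a computer by localization [6], and its protection against errors has remained an open question [7]. Chiral edges have been proposed as robust wires [8] and as a means of braiding [9], but chirality alone does not protect the phase of a qubit. Threshold theorems with little or no control were recently proved in [10,11]. They cover more general noise than we do, but they rely on engineered dissipation or on a clocked circuit with nonunitary operations. We know of no threshold theorem for transfer or computation in a closed lattice with a bounded, time-independent Hamiltonian. We prove one here.

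A *perturbation of strength* $\varepsilon$ is a sum $V=\sum_X V_X$ of Hermitian operators, with $V_X$ acting on the set of sites $X$, such that

$$\max_v\sum_{X\ni v}\|V_X\|\,e^{\operatorname{diam}X}\le\varepsilon .\tag{2}$$

It need not be random or respect any symmetry. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

**Theorem.** *Let $0<\delta\le\eta\le\frac12$. Let $\mathcal U$ be a circuit of depth $D$ with nearest-neighbor gates on a line of $n\ge2$ qubits, and put $m=\log^4(nD/\delta)$. Given $L$, there is a length $\ell\le C_\eta D\log^C(nDL/\delta)$ such that, if $L\ge10\ell$, one can construct*

- *a Hamiltonian $H_*$ on an $O(nL)\times O(\ell)$ rectangle of the square lattice, with site dimension, range and couplings bounded by absolute constants;*
- *$n$ regions of diameter $O(\ell)$, the registers, in a row with spacing between $L$ and $2L$;*
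- *a unitary $F$ on $O(\eta^{-1/2})$ sites, the kick, and a time $T=O(nDmL)$.*

*For every perturbation $V$ of strength $\varepsilon\le c\eta$, the Hamiltonian $H=H_*+V$ has the following properties.*

*(a) Its lowest levels form a nearly degenerate multiplet, separated from the rest by a gap of at least $\frac12$, in which each register holds one qubit. Up to an error $\delta$, the operators of that qubit act within distance $\ell$ of the register and depend only on the terms of $H$ there.*

*(b) Start from the state of this multiplet that holds $\psi\in(\mathbb C^2)^{\otimes n}$ and apply $F$. At every time $t\in[T,2T]$, the registers hold $\mathcal U\psi$ with fidelity at least $1-\eta$.*

*(c) If the kick is timed by an auxiliary quantum timer, chosen independently of $V$, then a measurement of the timer at the start announces success with probability at least $1-\eta$. Given success, the fidelity in (b) is at least $1-\delta$.*

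The wire is the case $n=2$, $D=1$, with $\mathcal U$ the swap. It has polylogarithmic width, and at fixed accuracy its transfer time is $O(L)$, which is optimal by the Lieb–Robinson bound. Taking $\mathcal U$ to be a permutation gives a router. The loss $\eta$ in (b) comes from the kick, which is an unprotected operation. With $\eta=\frac12$, part (c) gives a single absolute threshold for all distances, circuits and accuracies.

We proceed in the following order. We first draw a track along which one anyon performs the circuit, and we write down a Hamiltonian that makes the anyon hop on this track. We then give the one-excitation states and show that local operators can neither read the qubits nor make the anyon jump between two branches at a crossing. This reduces the perturbed dynamics to that of one particle in a weakly disordered strip. Finally we prove that this particle reaches the far part of the strip, which yields the transfer.

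The track will have a large integer width $w$, and the lattice $\Lambda$ will have $N=O(nL^2)$ sites. A quantity is called *negligible* if it is at most $CN^C\exp(-w^c)$. We take $w$ of size $C_\eta\log^C(nDL/\delta)$, so that every negligible quantity below is less than $\delta/100$.

Fibonacci anyons have charges $1$ and $\tau$, with $\tau\otimes\tau=1\oplus\tau$ and quantum dimensions $d_1=1$, $d_\tau=(1+\sqrt5)/2$. We use $4n+2$ of them, with state space $\mathcal K=\operatorname{Hom}(1,\tau^{\otimes(4n+2)})$. Four are pinned in each register. When their total charge is $1$ they have two states, which form the qubit. Of the last two anyons, one is pinned and the other is mobile.

The states in which all registers have charge $1$ form a copy of $(\mathbb C^2)^{\otimes n}$. Moving the mobile anyon outside the registers changes these states only by a common phase. Two neighboring registers and the mobile anyon have total charge $\tau$, so their state lies in the $34$-dimensional space $\operatorname{Hom}(\tau,\tau^{\otimes9})$. The loops of the mobile anyon around the eight others generate a dense subgroup of $PU(34)$. This is the weaving theorem of Simon et al. [12], which rests on [13]. By the Solovay–Kitaev theorem [14], $O(m)$ loops perform any two-qubit gate, up to a phase, with error $\delta/(10nD)$.

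Draw a coarse grid of mesh $\ell$. Put the pinned anyons at the centers of faces in one row, each register being four consecutive faces. Let the mobile anyon walk on this grid. For each layer of the circuit it sweeps a grid line two rows below the registers, leaving that line to perform the loops of each gate. This takes a length at most $M_0=O(nDmL)$, and we may assume $M_0\ge w$. It then makes $O(mD)$ idle sweeps of the same line, so that the total length $M$ is a sufficiently large constant multiple of $M_0$. Each coarse vertex is visited $O(mD)$ times.

To separate the passages, color the visits with integers $1\le c_j\le K/4$, where $K=O(mD)$, so that visits at coarse distance at most $3$ receive different colors. Set $\ell=100Kw$ and displace the $j$th visit by $100w(c_j,c_j)$. Join consecutive visits by a horizontal segment followed by a vertical one. Nearby parallel segments now lie on different lines of a grid of mesh $100w$. The curve therefore meets itself only in transversal double points. It stays at distance at least $100w$ from the pinned anyons and has the same homotopy class as before. Lengths change by bounded factors, which we absorb in $M_0$ and $M$.

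Round the corners with radius $10w$, and let $\gamma(x)$ be the resulting curve parametrized by length. Let $\Sigma$ be the set of *orbitals*

$$a=(x,y,\sigma),\qquad 0\le x<M,\quad 0\le y<w,\quad \sigma\in\{\uparrow,\downarrow\},$$

with $x,y$ integers. Let $\rho(a)$ be the lattice site nearest to the point at distance $y$ from $\gamma(x)$ along the left normal. We write $|a-b|$ for the sup-distance in the coordinates $(x,y)$. The map $\rho$ is Lipschitz and has bounded multiplicity. Moreover, if $\rho(a)$ and $\rho(b)$ are at distance $s\le w$, then either

$$|a-b|\le C(s+1),\tag{3}$$

or they lie on different branches within $5w$ of a crossing. Around each crossing we draw a square *patch* of side $40w$. The orbitals of the horizontal branch that lie in the patch are called *flagged*. We take $\Lambda$ to be a rectangle containing all of this with a margin $\ell$.

The spins of $\Lambda$ form three layers. The first records the position of the mobile anyon. It has a qubit at $\rho(a)$ for each $a\in\Sigma$, with occupation number $n_a$. It has one more qubit $o$, the *source*, to which we assign the coordinates $(w,0)$ and the corresponding site $\rho(o)$.

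The second layer is a toric code with boundaries [15], and it will protect the crossings. Each edge carries a qubit, stored at one of its ends. We impose $\prod_{e\in\square}Z_e=1$ on every plaquette, and $Z_e=1$ on every edge with no end in a patch. At each vertex $v$ of a patch we impose

$$\prod_{e\ni v}X_e=\prod_{a\text{ flagged},\ \rho(a)=v}(-1)^{n_a}.\tag{4}$$

The first two conditions say that $Z_{uv}=s_us_v$ for signs $s_v$ that equal $1$ outside the patches. The left side of (4) flips $s_v$. Hence there is exactly one solution for each set of occupation numbers. When only $a$ is occupied, the solution $\Omega_a$ is the uniform superposition of all sign patterns, weighted by $s_{\rho(a)}$ if $a$ is flagged.

The third layer is the Fibonacci string-net [16] with tails. A site carries the space $\bigoplus\operatorname{Hom}(1,t\otimes x_1\otimes\cdots\otimes x_4)$, with inner product $f^\dagger g/\sqrt{d_{x_1}\cdots d_{x_4}}$. The $x_i\in\{1,\tau\}$ label the four half-edges. The label $t\in\{1,\tau\}$ belongs to a tail that rises out of the plane with a fixed framing. Half-edges that leave $\Lambda$ carry only the label $1$.

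For a rectangle $R$ of sites, let $\mathcal S_R$ be the space of labeled ribbon diagrams in the slab above $R$, modulo the Fibonacci relations. The outer legs of $R$ end on the sides of the slab and the tails end on top. This is a sum of Hom spaces over the end labels, with the same type of inner product. The evaluation map $E_R$ from the spins of $R$ to $\mathcal S_R$ gives zero if the labels on some edge disagree. Otherwise it joins the vertex diagrams and multiplies by $(1+d_\tau^2)^{-1/2}$ for each plaquette of $R$.

We use the following facts from [17, Secs. 2 and 3.1], where our tails are the legs that point into the bulk:

$$E_RE_R^\dagger=1,\qquad P_R:=E_R^\dagger E_R=\prod_{\square\subset R}P_\square,\qquad [P_\square,P_{\square'}]=0.\tag{5}$$

By construction, $P_R$ preserves the labels of the tails and of the outer legs, and a larger rectangle can be evaluated by evaluating $R$ first. We impose $P_\square=1$ on every plaquette. We also require that the tail at $v$ be $\tau$ exactly when $v$ holds a pinned anyon or an occupied qubit of the first layer.

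All these constraints commute. Let $\mathcal C_j$ run over the projectors onto their violations, and set

$$H_0=2(1-n_o)+3\sum_{a\in\Sigma}n_a+6\sum_j\mathcal C_j.\tag{6}$$

The eigenvalues of $H_0$ below $6$ belong to $\{0,2,3,5\}$. At energy $0$ only the source is occupied. At energy $5$ the source is empty and exactly one orbital is occupied. We denote the projectors onto these two eigenspaces by $P_0$ and $P_1$.

Let $\Gamma_a$ be the unitary map that drags the end of the mobile tail from $\rho(o)$ to $\rho(a)$ along the track. It does not depend on the path chosen in the strip $\Sigma$, because the strip is simply connected and its image avoids the pinned anyons. The two eigenspaces are then spanned by

$$|a,\psi)=|a\rangle\otimes\Omega_a\otimes E_\Lambda^\dagger\Gamma_a\psi,\qquad \psi\in\mathcal K,\tag{7}$$

with $a=o$ for $P_0$ and $a\in\Sigma$ for $P_1$. In particular, the one-excitation space is $\ell^2(\Sigma)\otimes\mathcal K$.

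For distinct $a,b\in\Sigma\cup\{o\}$ with $|a-b|\le1$, choose a rectangle $R$ of bounded size containing $\rho(a)$ and $\rho(b)$, and define

$$t_{ba}=\sigma_b^+\sigma_a^-\otimes Z_{ba}\otimes E_R^\dagger\Gamma_{ba}E_R,\qquad t_{ab}=t_{ba}^\dagger .$$

Here $\Gamma_{ba}$ slides the tail from $\rho(a)$ to $\rho(b)$ if that is the only $\tau$ tail in $R$, and it is zero otherwise. The operator $Z_{ba}$ is the product of the $Z_e$ along a short path from $\rho(a)$ to $\rho(b)$ if $a$ or $b$ is flagged, and it is $1$ otherwise. Thus $Z_{ba}\Omega_a=\Omega_b$.

By (5), the operator $A=E_R^\dagger\Gamma_{ba}E_R$ satisfies $E_\Lambda A^\dagger=\Gamma_{ab}E_\Lambda$. Taking adjoints gives $AE_\Lambda^\dagger=E_\Lambda^\dagger\Gamma_{ba}$, and hence

$$t_{ba}|a',\psi)=\delta_{aa'}|b,\psi).\tag{8}$$

For the hopping amplitudes we take the Chern insulator of Qi, Wu and Zhang [18] on the half-plane $x\in\mathbb Z$, $y\ge0$:

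$$h=\begin{pmatrix}\sin p&1-\cos p+S\\ 1-\cos p+S^\dagger&-\sin p\end{pmatrix}.\tag{9}$$

Here $p$ is the momentum along $x$ and $S|y\rangle=|y+1\rangle$. One has $\|h\|\le3$. Write $h_\Sigma$ for the restriction of $h$ to $\Sigma$. The Hamiltonian of the theorem is

$$H_*=H_0+\lambda\sum_{a\ne b\in\Sigma}h_{ba}\,t_{ba},\tag{10}$$

where $\lambda\le\frac1{10}$ is a small absolute constant. By (8), $H_*$ vanishes on the range of $P_0$ and acts as $5+\lambda h_\Sigma\otimes1$ on the range of $P_1$.

We now determine how a local operator acts on these states. Let $Q_v(r)$ be the set of sites within sup-distance $r$ of $v$, and put $r_*=\lfloor w^{1/3}\rfloor$. Let $p_{v,r}$ project onto the common kernel of the terms of $H_0$ supported in $Q_v(r+4)$. Let $\omega(O)=\operatorname{tr}(P_0O)/\operatorname{tr}P_0$.

**Lemma 1.** *Let $O$ be supported in $Q_v(r)$ with $r\le r_*$, and put $R=Q_v(r+1)$.*

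*(i) One has $p_{v,r}\,O\,p_{v,r}=\omega(O)\,p_{v,r}$.*

*(ii) For $a,b\in\Sigma\cup\{o\}$ there are numbers $O_{ba}$ such that $(b,\psi'|O|a,\psi)=O_{ba}\langle\psi'|\psi\rangle$. For $a\neq b$, the number $O_{ba}$ vanishes unless $\rho(a),\rho(b)\in R$ and $|a-b|\le C(r+1)$. The numbers $O_{aa}$ with $\rho(a)\notin R$ have a common value $\omega'(O)$.*

*Proof.* By linearity, take $O$ to be a product over the three layers. Once the occupation numbers are fixed, the layers can be treated separately.

For the string-net we adapt the argument of [19] to allow one tail. Let $R'$ be $Q_v(r+4)$ or $\Lambda$. In the states considered, $R$ contains at most one $\tau$ tail. If the factor from the first layer is nonzero, then $R$ contains equally many $\tau$ tails before and after $O$ acts, and the other tails are unchanged. Include in $O$ the projectors onto the initial and final tail patterns of $R$.

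Fix a leg joining $R$ to $R'\setminus R$. Let $\xi$ be the configuration of $R$ made of a single $\tau$ line from the initial tail to this leg, or the empty configuration if there is no tail. Define $\xi'$ in the same way from the final tail. The set $R'\setminus R$ is connected, and fusion trees span Hom spaces. Consequently the vectors $E_{R'}(\xi\otimes\zeta)$, with $\zeta$ a state of $R'\setminus R$, span the relevant tail sector of $\mathcal S_{R'}$.

Both $O$ and $P_R$ preserve the labels of the outer legs of $R$. For the labels of $\xi'$, the summand of $\mathcal S_R$ is $\operatorname{Hom}(\tau,\tau)$ or $\operatorname{Hom}(1,1)$, which is one-dimensional. Hence $P_ROP_R\xi=zP_R\xi'$ for some number $z$. The plaquette projectors not contained in $R$ commute with $O$, so (5) gives

$$P_{R'}OP_{R'}(\xi\otimes\zeta)=z\,P_{R'}(\xi'\otimes\zeta).$$

Thus $O$ acts as a multiple of the map that slides the tail inside $R$. The multiple depends only on $O$ and on the tails in $R$.

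In the second layer, suppose first that no flagged orbital is occupied. The solution of the constraints is unique. So a Pauli operator supported in $Q_v(r)$ either anticommutes with a constraint that overlaps it, or is a product of constraints up to a phase. In the latter case its $X$ part is a product of stars at vertices of $R$, since $\Lambda\setminus R$ is connected and contains vertices outside the patches. Its $Z$ part consists of loops and of strings that end outside the patches. The part of $R$ outside the patches is connected, so these strings can be closed inside $R$ by edges with $Z_e=1$. The resulting loops are products of plaquettes of $R$. In both cases $p_{v,r}$ compresses the Pauli operator to a scalar. Together with the string-net argument, this proves (i).

For (ii), suppose that $\rho(a)\notin R$. The first layer forces $b=a$. If $a$ is flagged, $\Omega_a$ is obtained from $\Omega_o$ by a $Z$ string from $\rho(a)$ to the outside of the patch, and this string can be chosen to avoid $R$. All three factors are therefore independent of $a$.

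Suppose finally that $\rho(a),\rho(b)\in R$. If (3) holds, sliding the tail inside $R$ agrees with dragging it along the track, so the matrix element has the stated form. If (3) fails, then $R$ lies inside a patch and exactly one of $a,b$ is flagged. The operator $\prod_{u\in R}\prod_{e\ni u}X_e$ acts only on edges leaving $R$, so it commutes with $O$. It has opposite eigenvalues on $\Omega_a$ and $\Omega_b$. Hence $O_{ba}=0$. ∎

The last step is the reason for the second layer. Without it, a perturbation could scatter the anyon from one branch to the other at every crossing.

To treat the perturbation we use quasi-adiabatic continuation. Say that $Y$ is *located at $v$ with strength $J$* if $Y=\sum_{r\ge0}Y_r$, where $Y_r$ is supported in $Q_v(r)$ and $\|Y_r\|\le CJ\exp(-r^c)$. Let $H(s)=H(0)+sW$ for $0\le s\le1$, where $H(0)$ has bounded finite-range terms and $W$ has strength $J\le1$ in the sense of (2). We need two standard consequences of the Lieb–Robinson bound [20,21].

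First, there are unitaries $U_s$ that carry the spectral projector of any cluster of levels of $H(0)$ to that of $H(s)$, as long as the cluster stays separated by $\frac12$ from the other levels. If $Y$ is located at $v$ with strength $J'$, then $U_s^\dagger YU_s-Y$ is located at $v$ with strength $JJ'$, and the same holds with $U_s$ and $U_s^\dagger$ exchanged. Terms of $H(s)$ at distance greater than $r$ affect these operators only by a stretched exponential in $r$.

Second, there are time averages $\Phi_s(Y)=\int f(t)e^{itH(s)}Ye^{-itH(s)}dt$, with $f$ real and $\int f=1$, that commute with those spectral projectors. For $Y$ as above, $\Phi_s(Y)$ is located at $v$ with strength $J'$, and $\Phi_s(Y)-\Phi_0(Y)$ with strength $JJ'$.

**Lemma 2.** *If $\lambda$ is small enough and $\varepsilon\le\lambda$, the clusters that come from the levels $0$ and $5$ stay separated by $\frac12$ from all other levels along the path $H_*+sV$. Let $U=U_1$ for this path. Then $U^\dagger HU$ commutes with $P_0$ and $P_1$. Up to negligible errors, it equals a number $E$ on the range of $P_0$, and it equals*

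$$E+5+\lambda\,(h_\Sigma+k)\otimes1_{\mathcal K}\tag{11}$$

*on the range of $P_1$. Here $k$ is a Hermitian matrix on $\Sigma$ with*

$$k_{ab}=0\ \text{ for }|a-b|>\sqrt w,\qquad \mu:=\max_a\sum_b(1+|a-b|)\,|k_{ab}|\le C\varepsilon .\tag{12}$$

*Proof.* The separation is the stability theorem of Bravyi, Hastings and Michalakis [20]. We repeat its proof in short form, because $r_*$ is only polylogarithmic in $N$.

Write $H_0=\sum_vH_{0,v}$, and let $H(s)=H_0+sW$, where $W=\sum_vW_v$ has strength $J$. As long as the lowest $\dim\mathcal K$ levels stay separated by $\frac12$ from the others, we have

$$U_s^\dagger H(s)U_s=H_0+\sum_vY_v,\qquad Y_v=U_s^\dagger\Phi_s(H_{0,v}+sW_v)U_s-H_{0,v}.$$

Each $Y_v$ commutes with $P_0$. It is located at $v$ with strength $J$, because $\Phi_0(H_{0,v})=H_{0,v}$.

Fix $v$, put $Y=Y_v-\omega(Y_v)$, and write $p_r=p_{v,r}$. Let $Y^{(r)}$ be the truncation of $Y$ to $Q_v(r)$, so that $\|Y-Y^{(r)}\|\le e_r:=CJ\exp(-r^c)$. Lemma 1(i) gives $\|YP_0\|=\|P_0YP_0\|\le2e_{r_*}$. Applied to $Y^{(r)\dagger}Y^{(r)}$, it also gives $\|Y^{(r)}p_r\|=\|Y^{(r)}P_0\|$. Hence $\|Yp_r\|\le4e_r$ for $r\le r_*$.

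Set $q_0=1-p_0$ and $q_r=p_{r-1}-p_r$, so that $1=p_{r_*}+\sum_{r\le r_*}q_r$. After decreasing $c$, we have $\|q_rYq_{r'}\|\le CJ\exp(-r^c-r'^c)$. The Cauchy–Schwarz inequality then gives

$$\pm Y\le CJ\sum_{r\le r_*}e^{-r^c}q_r+8e_{r_*}.$$

The projector $q_r$ is bounded by the sum of the terms of $H_0$ in $Q_v(r+4)$. Summing over $v$ shows that $U_s^\dagger H(s)U_s$ lies between $(1-CJ)H_0$ and $(1+CJ)H_0$, apart from an additive constant and a negligible error.

If $CJ\le\frac1{100}$, the min–max principle shows that both clusters are separated by more than $\frac34$ from the other levels. By continuity, the assumed gap therefore persists up to $s=1$. This applies to $W=H_*-H_0+s'V$ for every $s'\in[0,1]$. Along the segment from $H_0$ to $H_*$, the projectors $P_0$ and $P_1$ commute with the Hamiltonian, so by continuity they remain the projectors of the two clusters.

Now use the path $H_*+sV$. We have $U^\dagger HU=H_*+\sum_{v,r}Y_{v,r}$, where $Y_{v,r}$ is Hermitian, is supported in $Q_v(r)$, and has norm at most $C\varepsilon\exp(-r^c)$. The terms with $r>r_*$ have a negligible sum. Put $E=\sum\omega(Y_{v,r})$, summing over the remaining terms.

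By Lemma 1(ii), the compression of each remaining term to the one-excitation space is $\omega'(Y_{v,r})$ plus a matrix on $\Sigma$, tensored with $1_{\mathcal K}$. The entries of this matrix are at most $2\|Y_{v,r}\|$. They vanish unless $\rho(a)\in Q_v(r+1)$ and $|a-b|\le C(r+1)$. For fixed $a$ and $r$, only $O((r+1)^4)$ pairs $(v,b)$ contribute, so the sum of these matrices obeys (12).

Finally, $\omega'(Y_{v,r})=\omega(Y_{v,r})$ unless $Q_v(r+1)$ contains the source. The sum of the differences is therefore $O(\varepsilon)$, and we include it in $\lambda k$ as a multiple of the identity. ∎

The perturbation thus acts only on the position of the anyon. Its effect there is not small, since it accumulates along the whole track. We show that it cannot stop the anyon. The method is a positive commutator estimate, as used for edge states in [22], in a form that gives stretched exponential bounds.

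Call a function $\chi$ *admissible* if it is supported in $[-\frac1{24},\frac1{24}]$ and $\chi(z)=\int\hat\chi(u)e^{iuz}du$ with $|\hat\chi(u)|\le Ce^{-\sqrt{|u|}}$. Suitable Gevrey bump functions have this property.

**Lemma 3.** *Let $k$ satisfy (12) with $\mu$ below a small absolute constant. Let $\chi$ be admissible, and let $\varphi$ have norm at most $2$ and be supported within distance $\sqrt w$ of $(w,0)$. For $w\le t\le cM$, the part of*

$$e^{-it(h_\Sigma+k)}\chi(h_\Sigma+k)\varphi$$

*in the region $x\le t/2$ has negligible norm.*

*Proof.* Let $\Pi$ project onto the orbitals $(x,0,\uparrow)$, and let $\dot x=i[h,x]$. We first show that

$$h^2\ge1-\Pi,\qquad \dot x\ge1-18h^2.\tag{13}$$

With $A=1-\cos p+S$, we have $h^2=\sin^2p+\operatorname{diag}(AA^\dagger,A^\dagger A)$. Here $A^\dagger A\ge\cos^2p$, and $A^\dagger A-AA^\dagger$ is the projector onto $y=0$. This gives the first inequality.

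Next, $\dot x=\cos p\,\sigma^z+\sin p\,\sigma^x$, so that $\dot x^2=1$ and

$$\Pi(1-\dot x)^2\Pi=(2-2\cos p)\Pi=\Pi h^2\Pi .$$

For any vector $\zeta$, the first inequality gives $\|(1-\Pi)\zeta\|\le\|h\zeta\|$, and hence $\|h\Pi\zeta\|\le4\|h\zeta\|$. It follows that $\|(1-\dot x)\zeta\|\le6\|h\zeta\|$. Since $1-\dot x=\frac12(1-\dot x)^2$, the second inequality follows.

We now work on the half-plane with $\hat h=h+k$. Put $\theta=w^{-1/2}$ and $\xi_t=e^{-it\hat h}\chi(\hat h)\varphi$. Then $\|\hat h^j\xi_t\|\le C\,24^{-j}$ for all $j\ge0$. If a real function $g$ satisfies $|g(a)-g(b)|\le\theta|a-b|$, then (12) and Schur's test give

$$\|e^g\hat he^{-g}-\hat h\|\le C\theta .\tag{14}$$

By Grönwall's inequality, for any set $Z$ of orbitals,

$$\|1_Ze^{-is\hat h}\varphi\|\le2\exp\!\big(C\theta|s|-\theta\operatorname{dist}(Z,\operatorname{supp}\varphi)\big).\tag{15}$$

The particle stays near the edge $y=0$. To see this, take $g=\theta\min(y,w)$ and $\alpha_j=\|e^g\hat h^j\xi_t\|$. By (13), $\|\zeta\|\le\|h\zeta\|+\|\Pi\zeta\|$. Apply this to $\zeta=e^g\hat h^j\xi_t$ and use (14). The result is

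$$\alpha_j\le\alpha_{j+1}+(\mu+C\theta)\alpha_j+C\,24^{-j},$$

so $\alpha_j\le2\alpha_{j+1}+C\,24^{-j}$. Since $g$ is bounded, $2^j\alpha_j\to0$, and iteration gives $\alpha_0\le C$. Thus, at all times,

$$\|1_{y\ge w}\,\xi_t\|\le Ce^{-\sqrt w}.\tag{16}$$

The particle also stays ahead of a front moving at speed $\frac12$. Define

$$z=\theta\Big(x-\frac{w+t}2\Big),\qquad G_t=\frac1{1+e^{z}},\qquad\kappa=\frac1{2\cosh(z/2)} .$$

Then $\partial_tG_t=\theta\kappa^2/2$ and $G_t(b)-G_t(a)=-2\kappa(a)\kappa(b)\sinh\frac{\theta(x_b-x_a)}2$. Therefore $i[\hat h,G_t]=-\theta\kappa B\kappa$, where

$$B_{ab}=\frac{2i}\theta\,\hat h_{ab}\sinh\frac{\theta(x_b-x_a)}2,\qquad\|B-\dot x\|\le2\mu+C\theta^2 .$$

By (14) with $g=\log\kappa$, we also have $\|h\kappa\zeta\|\le\|\kappa\hat h\zeta\|+(\mu+C\theta)\|\kappa\zeta\|$. Together with (13), this shows that every solution $\zeta_t=e^{-it\hat h}\zeta_0$ satisfies

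$$\frac d{dt}\langle\zeta_t,G_t\zeta_t\rangle=-\theta\,\langle\kappa\zeta_t,(B-\tfrac12)\kappa\zeta_t\rangle\le-\frac\theta4\|\kappa\zeta_t\|^2+36\,\theta\|\kappa\hat h\zeta_t\|^2 .$$

Apply this to $\zeta_t=\hat h^j\xi_t$ and sum with weights $144^j$. The right side telescopes, and so the convergent series

$$I(t)=\sum_{j\ge0}144^j\,\|G_t^{1/2}\hat h^j\xi_t\|^2$$

is nonincreasing.

To estimate $I(0)$, put $\alpha=\|G_0^{1/2}\xi_0\|$. On $x\ge3w/4$ we have $G_0\le e^{-\sqrt w/4}$. On $x<3w/4$ we use the Fourier representation of $\chi$, with (15) for $|u|\le cw$ and the decay of $\hat\chi$ for $|u|>cw$. This gives $\alpha\le Ce^{-c\sqrt w}$. By (14), $\|G_0^{1/2}\hat h^j\xi_0\|\le5^j\alpha$. Hence

$$I(0)\le\sum_j\min\big(C4^{-j},\,3600^j\alpha^2\big)\le C\alpha^{1/5},$$

where we bounded the minimum by a geometric mean with exponents $\frac9{10}$ and $\frac1{10}$. Since $G_t\ge\frac12$ on $x\le t/2$, we obtain $\|1_{x\le t/2}\,\xi_t\|\le Ce^{-c\sqrt w}$.

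It remains to return to the finite strip. For any solution $\zeta_t$, Duhamel's formula gives

$$\|e^{-it(h_\Sigma+k)}1_\Sigma\zeta_0-1_\Sigma\zeta_t\|\le3\,\Big|\int_0^t\|1_{\Sigma^c}\zeta_s\|\,ds\Big| .\tag{17}$$

Take first $\zeta_0=\varphi$ and times of modulus at most $cw$. By (15) and the decay of $\hat\chi$, the vector $\chi(h_\Sigma+k)\varphi$ differs negligibly from $1_\Sigma\xi_0$. Take next $\zeta_0=\xi_0$ and $0\le s\le cM$. The part of $\xi_s$ outside $\Sigma$ is negligible: use (16) for $y\ge w$, the bound on $I(s)$ for $x<0$, and (15) with the decay of $\hat\chi$ for $x\ge M$. Equation (17) now gives the claim. ∎

We can now prove the theorem. Let $O$ be an operator on the qubit of a register with rectangle $R$. Let $O$ act on $\mathcal S_R$ through the four pinned tails in their fusion channel $1$, and as zero in the other channel and on all other tail patterns. Put $\bar O=E_R^\dagger OE_R$. The argument that led to (8) shows that $\bar O$ acts on the states (7) as $O$ acts on the anyons, provided $\rho(a)\notin R$.

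The operators of the qubit in the perturbed lattice are $U\bar OU^\dagger$. Those of different registers commute. Up to a negligible error, they are supported within distance $w$ of $R$ and depend only on the terms of $H$ there. The state that holds $\psi$ is $\Psi=U|o,\psi)$. With Lemma 2, this proves (a). We write $\mathcal P$ for the projector, built from these operators, that corresponds to $|\mathcal U\psi\rangle\langle\mathcal U\psi|$. Its expectation value is the fidelity.

For the kick, let $m_0=\lceil C\eta^{-1/2}\rceil$. Let $\varphi_0$ be the unit vector with amplitudes proportional to $\sin\frac{\pi j}{m_0+1}$ on the orbitals $(w+j-1,0,\uparrow)$, for $1\le j\le m_0$. Since $\Pi h^2\Pi=(2-2\cos p)\Pi$, we have $\|h\varphi_0\|\le\pi/m_0$. By (8), a product $F$ of $m_0$ local rotations $\exp[\vartheta(t_{ba}-t_{ab})]$ maps $|o,\psi)$ to $|\varphi_0,\psi):=\sum_a\varphi_0(a)|a,\psi)$. Conjugation by $U$ changes each rotation by $O(\varepsilon)$, so

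$$\|F\Psi-U|\varphi_0,\psi)\|\le Cm_0\varepsilon .$$

Put $H'=(H-E-5)/\lambda$. By (11), the part of $F\Psi$ outside the spectral window $|H'|\le\frac1{96}$ has norm at most

$$C\big(m_0^{-1}+m_0\varepsilon\big)+\text{negligible}\ \le\ \tfrac12\sqrt\eta ,\tag{18}$$

provided that $\varepsilon\le c\eta$.

We choose $w$ so that $r_*\ge Cm_0$. Then $U^\dagger FU$ is negligibly close to an operator supported in $Q_{\rho(o)}(r_*)$. By Lemma 1(ii), $P_1U^\dagger FU|o,\psi)$ is negligibly close to $|\varphi,\psi)$ for a vector $\varphi$ as in Lemma 3.

Let $\chi$ be admissible. Then $\chi(H')$ vanishes outside the one-excitation cluster. Set $T=2M_0/\lambda$, and take $M/M_0$ large enough for Lemma 3 to apply up to time $4M_0$. For $T\le t\le2T$, Lemmas 2 and 3 give

$$e^{-itH}\chi(H')F\Psi=U\sum_{a:\ x_a>M_0}f_a(t)\,|a,\psi)+\text{negligible}\tag{19}$$

for some amplitudes $f_a(t)$. The error in (11) remains negligible here, because $T=O(N)$ and $\int|u\hat\chi(u)|\,du\le C$.

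The amplitudes $f_a(t)$ depend on $V$, but we do not need to know them. For every $a$ in the sum, the anyon has completed all its loops and lies outside the registers. Thus $\Gamma_a\psi$ is within $\delta/10$ of a state in which the registers hold $\mathcal U\psi$. Terms with different $a$ are orthogonal in the first layer, on which $U^\dagger\mathcal PU$ does not act. Therefore

$$\|(1-\mathcal P)e^{-itH}\chi(H')F\Psi\|\le\frac\delta{10}\,\|\chi(H')F\Psi\|+\text{negligible}.\tag{20}$$

Fix a real Gevrey bump $\beta$ supported in $[-\frac1{96},\frac1{96}]$, with $\int\beta^2=1$, such that $\beta$ and $\beta^2$ are admissible. The function

$$\chi_0(z)=\int_{|\nu|\le1/48}\beta(z-\nu)^2\,d\nu$$

is admissible, takes values in $[0,1]$, and equals $1$ on $[-\frac1{96},\frac1{96}]$. Equations (18) and (20) with $\chi=\chi_0$ give $\|(1-\mathcal P)e^{-itH}F\Psi\|\le\sqrt\eta$. This proves (b).

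For (c), write $\beta(z)=(2\pi)^{-1/2}\int g(u)e^{iuz}du$. The timer is a register with wave function $g(u)e^{-5iu/\lambda}$, and $F$ is applied at time $u/\lambda$. Restricting to $|u|\le\sqrt w$ causes a negligible error. Since $\Psi$ has energy $E$ up to a negligible error, the joint state at later times is negligibly close to

$$\int du\;g(u)\,|u\rangle\otimes e^{-itH}e^{iuH'}F\Psi .$$

Measure the variable $\nu$ conjugate to $u$. The outcome $\nu$ leaves the lattice in the unnormalized state $e^{-itH}\beta(H'-\nu)F\Psi$. Declare success if $|\nu|\le\frac1{48}$. Up to a negligible error, this has probability $\langle F\Psi,\chi_0(H')F\Psi\rangle\ge1-\eta/4$, by (18). The functions $\beta(\cdot-\nu)$ for these outcomes are uniformly admissible. Squaring (20) and integrating over $\nu$ bounds the conditional infidelity by $\delta$. This completes the proof of the theorem. ∎

A failure in (c) need not cost the input. The timer runs for a time $O(\sqrt w)$, while the source is at distance at least $100w$ from the registers. By the Lieb–Robinson bound and Lemma 2, loading the registers before or after this interval gives the same state up to a negligible error. One may therefore wait for success before loading $\psi$.

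In summary, we have constructed a planar spin lattice that transfers a qubit in linear time, and more generally runs any quantum circuit, under a time-independent Hamiltonian whose local terms may all be wrong by a constant amount. As in [3], the excitation is delivered to a set of sites. The qubits arrive in fixed registers, and their state does not depend on where in that set the excitation is. Static manufacturing errors are therefore no obstacle of principle to a Hamiltonian computer, which answers this part of Landauer's objection.

The result assumes a closed system prepared in the ground multiplet of the perturbed Hamiltonian, and users who know the Hamiltonian near their own registers. It does not cover positive temperature or time-dependent noise. The interactions involve several spins at a time, and we have not tried to make the threshold large. It would be interesting to reach the same conclusion with two-spin couplings of the type used in (1).
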